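\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal M}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\Qbar}{\overline{\mathbf Q}}
\newcommand{\tA}{\widetilde A}
\newcommand{\tR}{\widetilde R}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fm}{\mathfrak m}
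\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title{Modular compactifications of $\cM_g$ {\it \&} the absolute Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In genus $1$, the modular compactifications of the space of pointed curves by Gorenstein curves are classified combinatorially, and one logarithmic blowup of $\Mbar_{1,n}$ dominates them all. We show that both statements fail in large genus. Every number field is the field of definition of a projective Gorenstein modular compactification of $\cM_{g,n}$, for all large $g$ and all $n\geq 0$. These spaces are blowups of the Deligne--Mumford space, and no logarithmic modification dominates them. They are built from Gorenstein singularities with a unique stable limit, which we construct from Belyi maps and torsion points on elliptic curves.
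\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Ranganathan, Santos-Parker, and Wise showed that tropical data control the contraction of genus $1$ curves to Gorenstein singularities~\cite{RSW}. We ask whether such data can control the modular compactifications of $\cM_{g,n}$ in every genus, and prove that they cannot. The answer rests on two constructions.

\noindent{\bf I. Modular blowups.} From a graded curve singularity whose only deformation of nonpositive weight is a single smoothing, we produce a blowup of $\Mbar_{g,n}$ that is itself a moduli space of curves, with no added structure.

\noindent{\bf II. Singularities from elliptic curves.} For every elliptic curve $E$ over $\Qbar$, we produce a Gorenstein singularity of this kind whose smoothing remembers $E$.

\subsection{The classification problem}
We work over $k=\Qbar$. Let $\cV_{g,n}$ be the closure of $\cM_{g,n}$, with its reduced structure, in the stack of reduced, connected, proper curves of arithmetic genus $g$ with $n$ distinct smooth marked points. Following Smyth~\cite{Sm2}, a \textbf{modular compactification} is a nonempty open substack $\cX\subset\cV_{g,n}$ that is proper over $k$. It is \textbf{Gorenstein} if all of its curves are. The stack $\cV_{g,n}$ is defined over $\QQ$, so $\Gal(\Qbar/\QQ)$ permutes the modular compactifications. The fixed field of the stabilizer of $\cX$ is its \textbf{field of definition}.

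Smyth posed the problem of classifying modular compactifications. He solved it, in terms of dual graphs, when every rational component of the normalization is required to have three special points. Under that hypothesis, no singularity of genus at least $2$ can occur for $n=0$~\cite[Section~1]{Sm2}. His $m$-stable spaces in genus $1$ do not satisfy the hypothesis~\cite{Sm1}, but they are dominated by the space of radially aligned curves, a logarithmic blowup of $\Mbar_{1,n}$~\cite[Theorem~D]{RSW}. Bozlee, Kuo, and Neff used this blowup to classify the Gorenstein modular compactifications of $\cM_{1,n}$. These are indexed by sets of partitions, and the same blowup dominates each of them. They proposed extending the method to higher genus~\cite[Section~1]{BKN}.

Our main result shows that in large genus the problem is arithmetic.

\begin{mainthm}\label{thm:main}
Fix a number field $K\subset\Qbar$ and an integer $h_0$. For all sufficiently large $g$ and all $n\geq0$, there is a Gorenstein modular compactification $\cX\supset\cM_{g,n}$ such that
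\begin{enumerate}
\item the field of definition of $\cX$ is $K$;
\item its coarse space $X$ is projective, and the identity of $M_{g,n}$ extends to a morphism $X\to\overline M_{g,n}$ that contracts a divisor;
\item no logarithmic modification of $\Mbar_{g,n}$ resolves the rational map $\Mbar_{g,n}\dashrightarrow X$;
\item some curve of $\cX$ has a singularity of genus at least $h_0$.
\end{enumerate}
\end{mainthm}

Galois conjugation preserves dual graphs, the genera and numbers of branches of singularities, and the dimensions of linear series. No stability condition phrased in such terms can therefore describe every modular compactification.

\begin{maincor}\label{cor:main}
The group $\Gal(\Qbar/\QQ)$ acts faithfully on the set of Gorenstein modular compactifications of the stacks $\cM_g$. For every $c>0$ and all sufficiently large $g$, the stack $\cM_g$ has more than $\exp(g^c)$ Gorenstein modular compactifications.
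\end{maincor}

These are statements in characteristic zero. Smyth's original definition asks for properness over $\ZZ$, and~\cite{BKN} work over $\ZZ[1/6]$. We make no claim about integral models. We also give no explicit bound for $g$.

\subsection{Modular blowups}
Let $T$ be a smooth, connected, projective curve of genus $h\geq2$, and let $D=q_1+\dots+q_r$ be a reduced divisor with $r\geq3$. Put
\begin{equation}\label{eq:cone}
A=\bigoplus_{j\geq0}H^0(T,jD),\qquad R=A/(z),
\end{equation}
where $z\in A_1$ is the section cutting out $D$. The map $z:\Spec A\to\mathbf A^1$ is a smoothing of the curve singularity $R$. Its Kodaira--Spencer class $\kappa\in T^1(R)$ has weight $-1$.

\begin{definition}
The pair $(T,D)$ is \textbf{isolated} if $K_T\sim aD$ for some integer $a$, and $\kappa$ spans the part of $T^1(R)$ of weight $\leq0$.
\end{definition}

Attach a stable curve to $T$ at each $q_j$, fixing the genus and the markings of each of these $r$ \textbf{tails}. If the total genus is $g$, the resulting curves form a closed substack of $\Mbar_{g,n}$. We call it a \textbf{center} when $(T,D)$ is isolated and every tail has genus less than $g/2$.

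\begin{mainthm}\label{thm:blowup}
Let $Z\subset\Mbar_{g,n}$ be a nonempty finite union of centers. There is a Gorenstein modular compactification $\cX(Z)$, canonically attached to $Z$, with
\[
\cX(Z)\cap\Mbar_{g,n}=\Mbar_{g,n}\smallsetminus Z .
\]
Its coarse space is projective and admits a birational morphism to $\overline M_{g,n}$. The preimage of $Z$ is the locus of non-stable curves, and it is the support of a $\QQ$-Cartier divisor. The singularity $R$ of each center occurs on a curve of $\cX(Z)$.
\end{mainthm}

\subsection{Isolated pairs {\it \&} elliptic curves}
The proof of Theorem~\ref{thm:blowup} shows that the variety of stable limits of $R$, in the sense of Hassett~\cite{Has}, is the single point $(T,D)$. The main difficulty is to find any singularity with this property.

\begin{mainthm}\label{thm:pairs}
Let $E$ be an elliptic curve over $\Qbar$. There are isolated pairs $(T,D)$, with the genus of $T$ and the degree of $D$ both arbitrarily large, such that every $\sigma\in\Gal(\Qbar/\QQ)$ with $(T,D)^\sigma\simeq(T,D)$ fixes $j(E)$.
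\end{mainthm}

\subsection{Previous work}
Battistella constructed Gorenstein modular compactifications in genus $2$~\cite{Bat}. In higher genus, Gorenstein contractions determined by differentials were obtained by Battistella--Bozlee and Chen--Chen~\cite{BB,CC}. Graded Gorenstein singularities such as~\eqref{eq:cone} are studied by Chen--Yu~\cite{CY}. A parallel line of work allows positive dimensional automorphism groups and seeks good moduli spaces; see~\cite{BDP,GMP} for recent developments. We are not aware of an earlier modular compactification that is not defined over $\QQ$, or that strictly dominates $\overline M_{g,n}$.

Several of our methods are borrowed. The relation between pointed curves and deformations of negative weight is due to Pinkham~\cite{Pin}. Theorem~\ref{thm:blowup} is a local variation of GIT in the style of Alper--Fedorchuk--Smyth--van der Wyck~\cite{AFSW}. The use of abelian covers to control deformations follows Vakil~\cite{Vak}, and Easton--Vakil applied it to the Galois action on moduli of surfaces~\cite{EV}. Proposition~\ref{prop:descent} is modeled on Schlessinger's rigidity theorem for quotient singularities~\cite{Schl}. That theorem needs depth $3$, which a curve does not have, and we replace this hypothesis by the vanishing of Koszul cohomology in low degrees.

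\subsection{User's guide}
Theorem~\ref{thm:blowup} is proved in Section~\ref{sec:blowups}. Section~\ref{sec:descent} compares the deformations of a curve singularity with those of a finite quotient. This is applied in Section~\ref{sec:pairs} to prove Theorem~\ref{thm:pairs}. These two sections do not depend on Section~\ref{sec:blowups}. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are deduced in Section~\ref{sec:galois}.

\section{Preliminaries}

\subsection{Graded deformations}
Let $B=P/\mathfrak a$ be a graded quotient of a polynomial ring, and let $M$ be a graded $B$-module. Recall that
\[
T^1(B,M)=\operatorname{coker}\bigl(\Der(P,M)\to\Hom(\mathfrak a/\mathfrak a^2,M)\bigr),\qquad T^1(B)=T^1(B,B).
\]
A map has \textbf{weight} $w$ if it raises degrees by $w$. We use three standard facts.

\begin{enumerate}
\item[(T1)] If $B'=B/(f_1,\dots,f_c)$ for a homogeneous regular sequence, there is an exact sequence
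\[
\textstyle\bigoplus_i B'(\deg f_i)\to T^1(B')\to T^1(B,B').
\]
\item[(T2)] If $B$ is positively graded and normal of dimension $2$, and $U\subset\Spec B$ is the complement of the vertex, then $T^1(B)$ embeds naturally in $H^1(U,\Theta_U)$~\cite{Schl}.
\item[(T3)] Let $R$ be positively graded and reduced of dimension $1$, and let $K_R$ be its localization at the homogeneous nonzerodivisors. Then $T^1(R,K_R)=0$, so $\Der(R,K_R/R)\to T^1(R)$ is surjective.
\end{enumerate}

\subsection{The cone over a pair}\label{sec:cone}
Let $(T,D)$ be isolated. The ring $R$ embeds in $\bigoplus_j H^0(\cO_D(jD))=\prod_{i=1}^r k[t_i]$, which is its normalization. The colength is
\[
\sum_{j\geq0}\bigl(h^1((j-1)D)-h^1(jD)\bigr)=h+r-1,
\]
so $R$ is a reduced singularity of genus $h$ with $r$ branches. Since $K_T\sim aD$, we have $\omega_A\simeq A(a)$. Hence $R$ is Gorenstein and $\omega_R\simeq R(a+1)$.

The class $\kappa$ is nonzero. Otherwise $T^1(R)$ would have no negative weights, so the graded deformation $A$ would be trivial order by order. This would give $A\simeq R[z]$, which is not a domain.

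The smoothing extends to the flat projective family
\begin{equation}\label{eq:rees}
\Proj A[s][z']/(z-sz')\to\Spec k[s].
\end{equation}
Its fibers over $s\neq0$ are $T$, and its special fiber is the \textbf{cone} $\Proj R[z']$. The locus $z'=0$ consists of $r$ sections through smooth points. The family is $\Gm$-equivariant, with $s$ of degree $1$, and $\Aut(T,D)$ acts on it over $k[s]$.

\subsection{Slices}
For $g\geq2$, the stack $\cV=\cV_{g,n}$ is algebraic and locally of finite type, with quasicompact separated diagonal and affine stabilizers; see~\cite[Appendix~B]{Sm2} and~\cite[Moduli of Curves]{Stacks}. Let $x\in\cV(k)$ have reductive stabilizer $H$. By~\cite[Theorem~1.1]{AHR}, there are an \'etale morphism $[\Spec Q/H]\to\cV$ and a fixed point of $\Spec Q$ over $x$ at which the map on stabilizers is the identity.

\section{Modular blowups}\label{sec:blowups}

In this section $k$ may be any algebraically closed field of characteristic zero. We write $\Mbar=\Mbar_{g,n}$, and $\overline M$ for its coarse space.

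\subsection{The intuition {\it \&} strategy}
A curve $C$ in a center degenerates, through~\eqref{eq:rees}, to a curve $C^0$ in which $T$ has been replaced by the cone. The group $\Gm$ acts on the deformation space of $C^0$, and exactly one coordinate $s$ has positive degree. Of the two GIT quotients, the one where $s\neq0$ is a chart of $\Mbar$. The other is a weighted blowup of that chart. We exchange the first for the second.

\subsection{The curves with a $\Gm$-action}
In a curve $C$ of a center, $T$ is the only smooth component whose nodes are all separating and whose tails all have genus less than $g/2$. Indeed, a second such component would lie in a tail $Y$ of $T$. One of its own tails would then contain the complement of $Y$, which has genus greater than $g/2$. It follows that distinct centers are disjoint. It also follows that each center is smooth, being the quotient of the product of the moduli stacks of tails by a finite group.

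For $C\in Z$, let $C^0$ be obtained by attaching the tails of $C$ to the cone along $z'=0$. These curves form a quasicompact constructible subset $Z^0$ of $\cV$.

\begin{lemma}\label{lem:weights}
The identity component of $H=\Aut(C^0)$ is a central $\Gm$. The first order deformations of $C^0$ of weight $0$ are those of the tails. Those of negative weight form a line of weight $-1$, spanned by the family~\eqref{eq:rees}.
\end{lemma}

\begin{proof}
An automorphism fixes the vertex, and permutes the $r$ lines of the cone and their attaching points. It therefore commutes with $\Gm$. The identity component of $H$ is trivial on the tails and acts on the lines by $t_i\mapsto\lambda_it_i$. It rescales the homogeneous generator of $\omega_R$, which is a nonzero multiple of $t_i^{-a-2}dt_i$ on every branch. Thus the $\lambda_i^{a+1}$ are all equal, and $a+1>0$. This proves the first assertion.

Let $\Theta$ be the sheaf of vector fields vanishing at the markings. The space of first order deformations is an extension of the sum of the local $T^1$'s by $H^1(C^0,\Theta)$. The tails contribute their own deformations, in weight $0$. Each attaching node contributes a line of weight $+1$. To find the contribution of the cone to $H^1(\Theta)$, cover it by $\Spec R$ and the lines $\Spec k[t_i^{-1}]$. For $w\leq0$, the vector field $t_i^{w+1}\partial_{t_i}$ of weight $w$ extends to $\Spec k[t_i^{-1}]$ and vanishes at the attaching point. This contribution therefore has only positive weights. What remains is $T^1(R)$, whose nonpositive part is $k\kappa$.
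\end{proof}

\subsection{Charts}
Fix $C\in Z(k)$ and a slice $f:[\Spec Q/H]\to\cV$ at $C^0$, with fixed point $o$. The ring $Q=\bigoplus_{j\in\ZZ}Q_j$ is reduced. It is graded so that coordinates dual to deformations of weight $w$ have degree $-w$. Let $\fj$ be the ideal generated by $Q_{<0}$, and let $o_0$ be the image of $o$ in $\Spec Q_0$. To \textbf{shrink} the slice is to invert an $H$-invariant function that is nonzero at $o$.

\begin{proposition}\label{prop:chart}
After shrinking, the following hold.
\begin{enumerate}
\item There is an $H$-semi-invariant nonzerodivisor $s\in Q_1$ with $Q_j=s^jQ_0$ for all $j\geq0$.
\item We have $f^{-1}(\Mbar)=\{s\neq0\}$, $\;f^{-1}(Z)=V(\fj)\smallsetminus V(s)$, and $f^{-1}(Z^0)=V(\fj,s)$.
\item Write $H=\Gm\times F$, where $F$ is the stabilizer of $s$. The \'etale morphism
\[
f_0:[\Spec Q_0/F]=[\{s\neq0\}/H]\to\Mbar
\]
sends $o_0$ to $C$, and $F\to\Aut(C)$ is surjective.
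\end{enumerate}
\end{proposition}

\begin{proof}
\textit{The coordinate $s$.} Let $\fm$ be the ideal of $o$. By Lemma~\ref{lem:weights}, the part of $\fm/\fm^2$ of positive degree is a line in degree $1$. Lift a generator to a semi-invariant $s$. In $Q/(s)$, a homogeneous element of positive degree then lies in every power of $\fm$. By Krull's theorem it is killed by an element of $1+\fm$, and hence by the degree zero part of that element. After shrinking, we obtain $Q_{>0}\subset(s)$. This gives $Q_j=s^jQ_0$ for $j\geq0$.

\textit{The locus $V(\fj)$.} Attach the versal deformations of the tails to~\eqref{eq:rees}. This gives an equivariant deformation of $C^0$ in $\cV$ over $k[[s,y_1,\dots,y_q]]$, where $q$ is the dimension of the center. Since $f$ is \'etale and $\Gm$ is linearly reductive, it is induced by an equivariant map $\widehat Q\to k[[s,y]]$. This map kills $\fj$. By Lemma~\ref{lem:weights}, the induced map on $\widehat Q/\fj$ is an isomorphism on cotangent spaces. Its target is regular, so it is an isomorphism.

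After shrinking, the fixed locus $V(\fj,s)$ is therefore smooth and irreducible of dimension $q$, and $V(\fj)=V(\fj,s)\times\mathbf A^1$. Every generization of $o$ in the fixed locus maps to the constructible set $Z^0$, so we may assume that the whole fixed locus does. Conversely, \'etale morphisms preserve the dimensions of stabilizers, so every point of $f^{-1}(Z^0)$ is fixed by $\Gm$.

\textit{The locus $s\neq0$.} The fiber of $\{s\neq0\}$ over $o_0$ is a single $\Gm$-orbit, and by the previous step it represents $C$. As $\Mbar$ is open in $\cV$, we may shrink so that $f$ maps $\{s\neq0\}$ into $\Mbar$. The irreducible set $V(\fj)\smallsetminus V(s)$ then maps into $Z$, because its generic point does.

\textit{The locus $s=0$.} The ring $Q/(s)$ has no positive degrees. The closure of any orbit in $V(s)$ thus contains a fixed point, and gives a family with constant general fiber and special fiber in $Z^0$. The general fiber cannot be smooth. Indeed, semistable reduction of a smoothing of a curve in $Z^0$ need only alter the family over the vertex, so the stable limit contains the tails and is singular. Since smooth curves are dense in $\Spec Q$, the element $s$ is a nonzerodivisor. This proves (1), and shows that $Q[s^{-1}]=Q_0[s^{\pm1}]$.

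The preimage of $Z$ in $\Spec Q_0$ is smooth of dimension $q$ near $o_0$, and contains $V(\fj\cap Q_0)\simeq V(\fj,s)$. After shrinking, the two are equal. Consider the composite
\[
\rho:\Spec Q\to\Spec Q_0\to\overline M .
\]
It agrees with $f$ on the dense open set $\{s\neq0\}$, and hence on all of $f^{-1}(\Mbar)$. It sends $V(s)$ into $Z$, because $\fj\cap Q_0\subset(s)$. If the hypersurface $V(s)$ met $f^{-1}(\Mbar)$, then $f^{-1}(Z)$ would have codimension $1$. But $Z$ has codimension at least $r\geq3$. This completes (2).

\textit{Stabilizers.} An automorphism $\alpha$ of $C$ preserves $(T,D)$, so it extends to the family~\eqref{eq:rees} with the tails of $C$ attached. Let $\iota:\Spec k[[s]]\to[\Spec Q/H]$ be the lift of this family. The map of automorphism spaces $\Aut(\iota)\to\Aut(f\iota)$ is \'etale, and is bijective on the closed fiber. By Hensel's lemma, $\alpha$ lifts. Passing to the generic point shows that $\alpha$ comes from $F$.
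\end{proof}

We call such a slice a \textbf{chart at $C$}. Inverting any homogeneous element of $Q_{<0}$ makes $Q_{\leq0}\to Q$ an isomorphism. Thus
\begin{equation}\label{eq:P}
\mathcal P=\bigl[(\Spec Q\smallsetminus V(\fj))/H\bigr]
\end{equation}
is the quotient by $F$ of the stack-theoretic $\Proj$ of $Q_{\leq0}$. In particular, $\mathcal P$ is a Deligne--Mumford stack, proper over $[\Spec Q_0/F]$.

\subsection{Proof of Theorem~\ref{thm:blowup}}
Let $\cW\subset\cV$ be the union of $\Mbar$ and the images of all charts. It is open. Every point of a chart either is stable or specializes into $Z^0$. So $\cW$ is the union of $\Mbar$ and the set of generizations of points of $Z^0$. It is therefore independent of choices. It is of finite type, because finitely many charts cover $Z^0$, and its curves are Gorenstein, because that condition is open. By Proposition~\ref{prop:chart}(2), the set $Z\cup Z^0$ is closed in $\cW$. Define
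\[
\cX=\cX(Z)=\cW\smallsetminus(Z\cup Z^0).
\]
This stack has an \'etale cover by $\Mbar\smallsetminus Z$ and the stacks~\eqref{eq:P}, so it is Deligne--Mumford. As $\cX$ is reduced and $\overline M$ is separated, the maps $\rho$ glue to a morphism $\rho:\cX\to\overline M$. The preimage of $Z$ is the non-stable locus, which is $V(s)$ in each chart.

We record one consequence. A non-stable curve $x\in\cX(k)$ specializes to some $C^0$. Generizations lift along $f$, so $x$ lifts to a point of the chart at $C$ whose orbit closure contains $o$. This point lies over $o_0$, so $C=\rho(x)$. Thus
\begin{equation}\label{eq:lift}
\text{every point of $\cX$ over $C\in Z(k)$ lifts to the fiber over $o_0$ of the chart at $C$.}
\end{equation}

\textit{Properness.} It suffices to check the valuative criteria for discrete valuation rings whose generic point lies in the dense open substack $\cM_{g,n}$; see~\cite[More on Morphisms of Stacks]{Stacks}. The formation of $\cX$ commutes with enlarging $k$, so we may use the ring $k[[\tau]]$.

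Take a smooth pointed curve over $k((\tau))$, and extend the field so that it has a stable model, with special fiber $C$. If $C\notin Z$, this model lies in $\cX$. It is the only one, since every point of $\cX$ over $C$ is stable. If $C\in Z$, the stable model lifts to $\Spec Q_0$ in the chart at $C$, and its generic point lies in $\mathcal P$. Properness of $\mathcal P$ provides a limit in $\cX$ after a further extension.

For uniqueness, let $\varphi_1,\varphi_2:\Spec k[[\tau]]\to\cX$ be two such models, and let $\alpha$ be an isomorphism of their generic fibers. By~\eqref{eq:lift}, both lift to the same $\mathcal P$, with closed points over $o_0$. Let $\psi_1,\psi_2$ be the induced maps to $[\Spec Q_0/F]$. The $f_0\psi_i$ are the stable models, so $\alpha$ extends to an isomorphism $f_0\psi_1\simeq f_0\psi_2$. On the special fiber, this comes from $F$ by Proposition~\ref{prop:chart}(3). Since $f_0$ is \'etale, it lifts to an isomorphism $\psi_1\simeq\psi_2$. Hence $\alpha$ comes from an isomorphism between the generic points of the two lifts to $\mathcal P$. That isomorphism extends, because $\mathcal P$ is separated.

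\textit{Projectivity.} Let $L$ be the line bundle on $\cW$ with fibers $\det H^1(\cO)$. The cover used in Lemma~\ref{lem:weights} shows that $H^1(\cO)$ of the cone has only positive weights. So $L$ has positive weight at every $C^0$. After shrinking, $L$ has a semi-invariant generator on each chart. Therefore one of $L^{\pm1}$, with a sign independent of the chart, is relatively ample on every $\mathcal P$. A power of it descends to the coarse space $X$. By~\eqref{eq:lift}, each fiber of $X\to\overline M$ over $Z$ is the image of a fiber of $\Proj Q_{\leq0}$ under a finite map. The descended bundle is thus ample on all fibers, and $X$ is projective.

\textit{The singularity.} There are no local-to-global obstructions to deforming reduced curves. We may therefore smooth all nodes of $C^0$ while keeping $R$, and the resulting curves are smoothable. The general such curve lies in $\cW$, and it is in neither $Z$ nor $Z^0$. \qed

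\section{Deformations of finite quotients}\label{sec:descent}

Let $\tR$ be a finitely generated, positively graded, reduced $k$-algebra of dimension $1$. Let $G$ be a finite group of graded automorphisms, and put $R=\tR^G$ and $M=K_{\tR}/\tR$. The \textbf{value} at $\sigma\in G$ of a tensor $\sum\alpha_i\otimes\alpha_i'\in\tR\otimes_R\tR$ is $\sum\alpha_i\sigma(\alpha_i')$. Let $J\subset\tR$ be the ideal of those $c$ for which some tensor has value $c$ at the identity and value $0$ at all other elements. We say that such a tensor \textbf{represents} $c$.

\begin{lemma}\label{lem:J}
Every derivation $\tR\to M$ that vanishes on $R$ is killed by $J^2$. If $\xi\in\Der(R,M)$ and $c\in J^3$, then $c\xi$ extends to a derivation $\tR\to M$.
\end{lemma}

\begin{proof}
Put $\tr=\sum_{\sigma\in G}\sigma$. If $\sum\alpha_i\otimes\alpha_i'$ represents $c_1\in J$, then
\begin{equation}\label{eq:trace}
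c_1x=\sum\alpha_i\tr(\alpha_i'x)\qquad\text{for all }x\in\tR .
\end{equation}
Suppose that all values of $\sum y_j\otimes y_j'$ vanish. Then $1\otimes c_1$ kills this tensor, since by~\eqref{eq:trace} the product is $\sum_i\bigl(\sum_jy_j\tr(\alpha_i'y_j')\bigr)\otimes\alpha_i=0$.

Let $\theta_2$ represent $c_2\in J$. All values of $(x\otimes1-1\otimes x)\theta_2$ vanish. Hence $\theta=(1\otimes c_1)\theta_2$ satisfies
\begin{equation}\label{eq:theta}
(x\otimes1)\theta=(1\otimes x)\theta\qquad\text{for all }x\in\tR,
\end{equation}
and its value at the identity is $c_1c_2$. If a derivation $\zeta$ vanishes on $R$, applying $y\otimes y'\mapsto y\zeta(y')$ to~\eqref{eq:theta} gives $c_1c_2\zeta(x)=0$.

Now let $\sum\alpha_i\otimes\alpha_i'$ represent $c_3\in J$, and set $\partial(x)=\sum\alpha_i\,\xi(\tr(\alpha_i'x))$. For $f\in R$, formula~\eqref{eq:trace} gives $\partial(fx)=f\partial(x)+c_3x\,\xi(f)$. It follows that
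\[
\langle y\otimes y',x\rangle=y\bigl(\partial(y'x)-x\,\partial(y')\bigr)
\]
is well defined on $\tR\otimes_R\tR$. Put $\tilde\xi(x)=\langle\theta,x\rangle$. By~\eqref{eq:theta},
\[
\tilde\xi(xx')=\langle(1\otimes x)\theta,x'\rangle+x'\tilde\xi(x)=x\tilde\xi(x')+x'\tilde\xi(x).
\]
So $\tilde\xi$ is a derivation, and its restriction to $R$ is $c_1c_2c_3\xi$.
\end{proof}

For a sequence $\mathbf c=(c_i)$ of homogeneous elements, we write $H^q(\mathbf c;M)$ for Koszul cohomology. It is graded so that a $1$-cochain $(y_i)$ with $\deg y_i=w+\deg c_i$ has degree $w$.

\begin{proposition}\label{prop:descent}
Suppose that $\tR$ has generators and relations of degree at most $b$, and that $R$ has generators of degree at most $b$. Let $\mathbf c$ be a sequence of homogeneous elements of $J^3$ of degree at most $b$, such that $H^0(\mathbf c;M)$ and $H^1(\mathbf c;M)$ vanish in degrees $\leq3b$. Then the natural map
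\[
T^1(\tR)^G\to T^1(R,\tR)^G=T^1(R)
\]
is surjective in weights $\leq0$.
\end{proposition}

\begin{proof}
By (T3), a class of weight $w\leq0$ comes from a derivation $\xi:R\to K_R/R=M^G$. It suffices to extend $\xi$ to $\tR$, since we may then average over $G$.

By Lemma~\ref{lem:J}, each $c_i\xi$ has an extension $\xi_i$, which we may take to be homogeneous. The derivation $c_i\xi_j-c_j\xi_i$ vanishes on $R$, so it is killed by $\mathbf c$. Its value on a generator $x$ of $\tR$ lies in $H^0(\mathbf c;M)$ in degree at most $3b$, and is therefore zero. Thus $(\xi_i(x))_i$ is a Koszul cocycle of degree at most $b$. It follows that $\xi_i(x)=c_i\tilde\xi(x)$ for all $i$, for some homogeneous $\tilde\xi(x)\in M$.

These values define a derivation $\tilde\xi$ on the polynomial ring in the generators. Its value on a defining relation is killed by $\mathbf c$ and has degree at most $b$, so it vanishes. Hence $\tilde\xi$ is defined on $\tR$. For the same reason, $\tilde\xi-\xi$ vanishes on the generators of $R$.
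\end{proof}

\section{Isolated pairs}\label{sec:pairs}

\subsection{The intuition {\it \&} strategy}
We combine two sources of rigidity. A Galois cover of $\PP^1$ branched at three points has no equivariant deformations, and a point of an elliptic curve does not move in its linear system. Starting from a Belyi map on $E$, we extract roots along a large set of torsion points. This gives a singularity $\tR$ with a group $G$ whose only equivariant deformation of nonpositive weight is one smoothing.

The group $E[N]$ has $N^2$ elements but exponent only $N$. We can therefore use about $N^{3/2}$ torsion points, which makes Koszul cohomology vanish up to degree about $N^{3/2}$, while $\tR^G$ is still generated in degree about $N$. Proposition~\ref{prop:descent} then transfers the rigidity to $\tR^G$.

\subsection{Choosing torsion points}
By Belyi's theorem~\cite{Bel}, there is a finite map $\beta:E\to\PP^1$ branched only over $0,1,\infty$. Let $d$ be its degree, and choose the origin $O\in E$ so that $dO\sim\beta^*\infty$. Let $m\geq2$ be a common multiple of the ramification indices, and let $p>12m$ be a prime. Put
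\[
e=md,\qquad\nu=pde .
\]
Implied constants may depend on these choices. For a large prime $N$, put
\[
\ell=\lceil(\log N)^2\rceil,\qquad t=\lceil N^{3/2}\rceil,\qquad\Lambda=E[N]\times(\ZZ/m)^\ell .
\]

\begin{lemma}\label{lem:choice}
For $N$ large, there are a set $\Sigma\subset E[N]$, an integer $a$, vectors $w_P\in(\ZZ/m)^\ell$ for $P\in\Sigma$, and disjoint subsets $\Pi,\Sigma_1,\dots,\Sigma_t$ of $\Sigma$ with $|\Pi|=p$ and $|\Sigma_j|=O(\ell)$, such that the following hold.
\begin{enumerate}
\item The map $\beta$ is injective on $\Sigma$ and avoids $0,1,\infty$ there. Moreover $ap=(m-1)|\Sigma|+m-3$.
\item Put $w=\sum_{\Sigma}w_P+a\sum_{\Pi}w_P$. If $\sum\varepsilon_Pw_P=jw$ with $\varepsilon_P,j\in\ZZ/m$, and at most $pe$ of the $\varepsilon_P$ are nonzero, then $j$ and all $\varepsilon_P$ are zero.
\item Put $\lambda_P=(P,w_P)\in\Lambda$. There is an interval $\mathcal I$ of $\nu$ consecutive integers such that, for all $i\in\mathcal I$ and $\lambda\in\Lambda$, each $\Sigma_j$ has at least two subsets $U$ with $|U|=i$ and $\sum_U\lambda_P=\lambda$.
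\end{enumerate}
\end{lemma}

We call the sets $\Sigma_j$ \textbf{blocks}.

\begin{proof}
Fix a basis $P_1,P_2$ of $E[N]$. Each block will consist of
\begin{itemize}
\item one pair of the form $\{P,P+2^jP_i\}$ for each $i\in\{1,2\}$ and $0\leq j<\log_2N$;
\item $3m\ell$ further pairs of points; and
\item $\nu$ single points.
\end{itemize}
The set $\Sigma$ will consist of the blocks, $\Pi$, and fewer than $p$ further points, added so that $a$ is an integer. Since $N>d$, translation by a nonzero $P'\in E[N]$ does not preserve $\beta$, so $\beta(P)=\beta(P+P')$ has $O(1)$ solutions. As $|\Sigma|=o(N^2)$, the points and pairs can be chosen one after another so that (1) holds.

Choose the $w_P$ independently and uniformly. A violation of (2) is a linear relation among the $w_P$ with a nonzero coefficient, and any one such relation holds with probability at most $2^{-\ell}$. There are $N^{O(1)}$ candidates, so (2) holds with probability tending to $1$.

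For (3), consider subsets of a block containing one point of each pair and fewer than $\nu$ single points. Their sizes form the interval $\mathcal I$. The choices in the pairs of the first kind can produce any sum in $E[N]$. So at least $2^{3m\ell}\geq m^{3\ell}$ such subsets have a given size and a given sum in $E[N]$. The vectors $\sum_Uw_P$ for distinct nonempty subsets $U$ are uniform and pairwise independent. By Chebyshev's inequality, a given vector occurs fewer than twice with probability at most $4m^{-2\ell}$. Thus (3) fails with probability at most $4t\nu N^2m^{-\ell}$, which tends to $0$.
\end{proof}

\subsection{The cover}
Let $S=k[u,v]$, graded with $\deg u=\deg v=e$, and let $F=k(u,v)$. View $k(E)(v)$ as an extension of $F$ by $u=\beta v$. Let $\Gamma$ be the set of its $d$ embeddings over $F$ into an algebraic closure, and put $I=\Sigma\times\Gamma$.

Choose $\varphi\in H^0(E,\beta^*\cO(1))\subset k(E)v$ with divisor $dO$. For $P\in\Sigma$, choose $f_P\in k(E)$ with divisor $N(P-O)$. Then $\varphi_P=\varphi^Nf_P^d$ is a section of $\beta^*\cO(N)$ with divisor $dNP$. For $i=(P,\gamma)\in I$, choose roots and set
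\begin{equation}\label{eq:roots}
x_i=\gamma(\varphi)^{1/e}\,\gamma(f_P)^{1/mN},\qquad s_i=x_i^m,\qquad y=\bigl(uv(u-v)\bigr)^{1/m},
\end{equation}
using the same root of $\gamma(\varphi)$ for all $P$. Let $F_0$ be the compositum of the images of the $\gamma\in\Gamma$, and put
\[
F_1=F_0(y,\,s_i:i\in I),\qquad F_2=F_1(x_i:i\in I).
\]
All three fields are Galois over $F$. They are generated by homogeneous elements of $\overline{k(u/v)}(v^{1/e})$. So $\Gm$ acts on them, with $\deg x_i=1$, and commutes with $\cG=\Gal(F_2/F)$.

Let $B$ be the integral closure of $S$ in $F_1$. We have $s_i^{dN}=\gamma(\varphi_P)$, and the divisor of $\varphi_P$ is divisible by $dN$. Hence $s_i\in B$, and adjoining $s_i$ creates no ramification in codimension one. So $B$ is \'etale over $S$ away from the three lines $uv(u-v)=0$. Along each of these lines the inertia groups are cyclic of order $m$, by Abhyankar's lemma, and they act faithfully on $y$.

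Taking the norm of $\varphi_P$ shows that $L_P=\prod_\gamma s_{P,\gamma}$ is a linear form in $u,v$ vanishing at $\beta(P)$. By Lemma~\ref{lem:choice}(1), the divisors of the $s_i$ are therefore smooth and pairwise disjoint away from the vertex. Consequently
\[
\tA=B[x_i:i\in I]/(x_i^m-s_i)=\bigoplus_{0\leq\varepsilon_i<m}Bx^\varepsilon
\]
is Cohen--Macaulay and smooth away from the vertex. It is thus a normal domain with fraction field $F_2$, and $\Gal(F_2/F_1)=\mu_m^I$. Put
\[
z=\prod_{i\in\Pi\times\Gamma}x_i,\qquad\vartheta=yz^a\prod_{i\in I}x_i,\qquad\tR=\tA/(z).
\]
The ring $\tR$ is reduced. Both $z^m$ and $\vartheta^m$ lie in $S$. We have $\deg z=pd>12e$, and Lemma~\ref{lem:choice}(1) gives $\deg\vartheta=(|\Sigma|+1)e$.

\subsection{The group}
Let $G'\subset\cG$ be the subgroup of elements $\sigma$ that fix $\vartheta$ and act by
\begin{equation}\label{eq:monomial}
x_{P,\gamma}\mapsto\zeta_\gamma\,\eta_{P,\gamma}\,\chi_\gamma(w_P)\,x_{P,\sigma\gamma}
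\end{equation}
for some $\zeta_\gamma\in\mu_e$, $\eta_{P,\gamma}\in\mu_N$, and characters $\chi_\gamma$ of $(\ZZ/m)^\ell$. It contains the subgroup $\mu_e\subset\Gm$. Let $G$ be the stabilizer of $z$ in $\Gm G'\subset\Aut(\tA)$. It is finite, it contains $\mu_{pd}\subset\Gm$, and $\Gm G=\Gm G'$.

An element of $\Gm G'$ is \textbf{diagonal} if it acts trivially on $\Gamma$. Let $\Delta\subset G$ be the subgroup of diagonal elements. Its index is at most $d!$. The \textbf{variables of a block} are the $x_{P,\gamma}$ with $P$ in that block.

\begin{lemma}\label{lem:group}
\leavevmode
\begin{enumerate}
\item The map $G'\to\Gal(F_1/F)$ is surjective.
\item If a Laurent monomial $x^\varepsilon$ in at most $pe$ variables is invariant under $G'\cap\mu_m^I$, then $\varepsilon\equiv0\bmod m$.
\item A diagonal element of $\Gm G'$ that fixes the variables of one block is trivial.
\item Every character of $\Delta$ is that of a squarefree monomial in the variables of any given block. For $\sigma\in G\smallsetminus\Delta$, the monomial can be chosen so that it is not proportional to its image under $\sigma$.
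\item The group $\Delta$ is abelian of exponent $O(N)$, and $\log|\Delta|=O(\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Xi\subset\mu_m^I$ be the subgroup of elements $(\chi_\gamma(w_P))_{P,\gamma}$. It acts on $\vartheta$ by the character $\prod_\gamma\chi_\gamma(w)$, which has order $m$ by Lemma~\ref{lem:choice}(2). By~\eqref{eq:roots}, any element of $\cG$ takes the form~\eqref{eq:monomial} after multiplication by an element of $\mu_m^I$. After a further multiplication by an element of $\Xi$, it fixes $\vartheta$. This proves (1).

In (2), the character of $\Xi$ on $x^\varepsilon$ is a power of its character on $\vartheta$. So there is a $j$ with $\sum_P\varepsilon_{P,\gamma}w_P=jw$ for all $\gamma$, and Lemma~\ref{lem:choice}(2) applies.

A product $\prod f_P^{j_P}$ with $\sum j_PP=O$ is an $N$th power in $k(E)$. Since $N$ is prime to $e$, it follows that for a diagonal element of $G'$ the map $P\mapsto\eta_{P,\gamma}$ is the restriction of a character of $E[N]$. Thus a diagonal element of $\Gm G'$ acts by
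\begin{equation}\label{eq:diagonal}
x_{P,\gamma}\mapsto\zeta_\gamma\psi_\gamma(\lambda_P)\,x_{P,\gamma},
\end{equation}
where the $\psi_\gamma$ are characters of $\Lambda$, and now $\zeta_\gamma\in k^*$ with $\zeta_\gamma^e$ independent of $\gamma$. If it fixes the variables of one block, Lemma~\ref{lem:choice}(3) forces $\psi_\gamma=1$ and $\zeta_\gamma=1$. It then fixes all $x_i$, and hence the $L_P$, so it lies in $G'$. It fixes $F_0$ because it is diagonal, and $y$ because it fixes $\vartheta$. This proves (3).

An element of $\Delta$ fixes $z^e$, which gives
\begin{equation}\label{eq:nu}
\zeta_\gamma^\nu=\prod_{\gamma'\in\Gamma}\psi_{\gamma'}\Bigl(-e\sum_{P\in\Pi}\lambda_P\Bigr)\in\mu_N .
\end{equation}
Together with (3), this proves (5). By (3), every character of $\Delta$ has the form $\prod_\gamma\zeta_\gamma^{i_\gamma}\psi_\gamma(\lambda_\gamma)$ with $i_\gamma\in\ZZ$ and $\lambda_\gamma\in\Lambda$. By~\eqref{eq:nu} we may take $i_\gamma\in\mathcal I$. Choose subsets $U_\gamma$ of the block with size $i_\gamma$ and sum $\lambda_\gamma$. Then $\prod_\gamma\prod_{P\in U_\gamma}x_{P,\gamma}$ has the required character. If $\sigma\gamma\neq\gamma$, the two available choices for $U_\gamma$ allow us to arrange $U_\gamma\neq U_{\sigma\gamma}$. This proves (4).
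\end{proof}

Put $A=\tA^G$ and $R=\tR^G=A/(z)$. All degrees in $A$ are multiples of $pd$, and we write $A_j$ for the piece of degree $jpd$. It consists of the $f\in\tA_{jpd}$ such that $f/z^j$ is $G'$-invariant.

\begin{lemma}\label{lem:pair}
There are a smooth curve $T$ and a reduced divisor $D$, cut out by $z$, with $A_j=H^0(T,jD)$ for all $j$. Moreover $K_T\sim aD$, $\;A_1=kz$, and $A_m$ is the space of forms of degree $p$ in $u,v$.
\end{lemma}

\begin{proof}
We claim that $\Gm G'$ acts freely away from the vertex of $\Spec\tA$. An element fixing a point fixes its nonzero image in $\Spec S$. It therefore lies in $G'$, and in an inertia group of $\cG$. There are two kinds of nontrivial inertia groups. Along $x_i=0$, the inertia group scales only $x_i$, so it meets $G'$ trivially by Lemma~\ref{lem:group}(3). Over one of the three lines, it acts faithfully on $y$ and fixes the semi-invariant $\vartheta/y$, which is nonzero there. Its nontrivial elements therefore move $\vartheta$. This proves the claim.

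So the complement of the vertex in $\Spec A$ is a $\Gm$-torsor over the smooth curve $T=\Proj A$. The normal ring $A$ is the section ring of the corresponding line bundle. The divisor $D$ of $z$ is reduced because $R$ is.

The form $du\wedge dv/(y\prod x_i)^{m-1}$ generates $\omega_{\tA}$. Its product with $z^a$ is
\[
\frac{\vartheta\,du\wedge dv}{uv(u-v)\prod_{P\in\Sigma}L_P},
\]
which is $G'$-invariant and has degree $0$. Contracting it with the Euler vector field gives a $1$-form on $T$ with divisor $aD$.

By Lemma~\ref{lem:group}(2), we have $A_1\subset Bz$ and $A_m\subset B$. The first inclusion gives $A_1=kz$ for degree reasons. The second gives $A_m=S_{pe}$, by Lemma~\ref{lem:group}(1).
\end{proof}

The divisor $D$ surjects onto $\beta(\Pi)$, so $\deg D\geq p$. Since $a\to\infty$ with $N$, the genus of $T$ and the degree of $D$ can both be made as large as we wish.

\subsection{Equivariant deformations}

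\begin{lemma}\label{lem:presentation}
The rings $B$ and $\tA$ have presentations with generators of degree at most $3e$ and relations of degree at most $6e$, whose syzygies are generated in degree at most $12e$.
\end{lemma}

\begin{proof}
The normal ring $B$ is free over $S$, with a homogeneous basis $1,b_1,b_2,\dots$. The dual basis for the trace form lies in the inverse different. The ramification is tame, so the inverse different is contained in $(uv(u-v))^{-1}B$. Thus $\deg b_j\leq3e$. The multiplication table of the $b_j$ and the equations $x_i^m=s_i$ form a Gr\"obner basis, with leading terms $b_jb_{j'}$ and $x_i^m$. The syzygies are generated by the $S$-pairs.
\end{proof}

\begin{lemma}\label{lem:zero}
The space $T^1(\tA)^{G'}$ vanishes in weight $0$.
\end{lemma}

\begin{proof}
We first treat $B$. By (T2), the $\Gal(F_1/F)$-invariants of $T^1(B)$ embed in
\[
H^1\bigl(\mathbf A^2\smallsetminus0,\ \Theta(-\log\{uv(u-v)=0\})\bigr).
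\]
This sheaf is free on $u\partial_u+v\partial_v$ and $u^2\partial_u+v^2\partial_v$, of weights $0$ and $e$. The group $H^1(\mathbf A^2\smallsetminus0,\cO)$ lies in degrees $\leq-2e$. So $T^1(B)$ has no invariants of weight $0$.

Now (T1) gives an exact sequence
\[
\bigoplus_{i\in I}\tA(m)\to T^1(\tA)\to T^1(B,\tA)=\bigoplus_\varepsilon T^1(B)\,x^\varepsilon .
\]
The weights of $T^1(B)$ are at least $-6e$, so only monomials of degree at most $6e$ contribute to weight $0$ on the right. By Lemma~\ref{lem:group}(2), an invariant has only the component $\varepsilon=0$. That component vanishes, by Lemma~\ref{lem:group}(1) and the previous paragraph.

An invariant of weight $0$ on the left is an equivariant assignment $x_i^m-s_i\mapsto h_i\in\tA_m$. Equivariance means that $\sigma(h_i/s_i)=h_{\sigma i}/s_{\sigma i}$ for $\sigma\in G'$. Lemma~\ref{lem:group}(2) shows that $h_i\in B$. For $i=(P,\gamma)$, Lemma~\ref{lem:group}(1) shows that $h_i/s_i$ is fixed by the stabilizer of $\gamma$ in $\Gal(F_1/F)$. It has degree $0$, so it equals $\gamma(f)$ for some $f\in k(E)$. The element $\gamma(f^{dN}\varphi_P)=h_i^{dN}$ is integral over $S$. Hence $f$ has at most a simple pole at $P$ and no other pole. As $E$ has genus $1$, the function $f$ is constant. The assignment therefore comes from a linear combination of the derivations $x_i\partial_{x_i}$, and its class is zero.
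\end{proof}

\begin{proposition}\label{prop:equivariant}
In weights $\leq0$, the space $T^1(\tR)^G$ is spanned by the Kodaira--Spencer class of $z:\Spec\tA\to\mathbf A^1$.
\end{proposition}

\begin{proof}
Take invariants in the exact sequence $\tR(pd)\to T^1(\tR)\to T^1(\tA,\tR)$ of (T1). Only weights divisible by $pd$ survive. Since $A_1=kz$, the left term contributes only the constants in weights $\leq0$, and these give the Kodaira--Spencer class.

The right term vanishes in weights $\leq-pd$, by Lemma~\ref{lem:presentation} and the inequality $pd>12e$. The map $\tA\to\tR$ is bijective in degrees $\leq12e$, so the same lemma identifies the right term with $T^1(\tA)$ in weight $0$. In this weight $G$ and $G'$ have the same invariants, and Lemma~\ref{lem:zero} applies.
\end{proof}

\subsection{Passing to the quotient}

\begin{proposition}\label{prop:isolated}
For $N$ large, the pair $(T,D)$ is isolated.
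\end{proposition}

\begin{proof}
By Lemma~\ref{lem:pair} and Proposition~\ref{prop:equivariant}, it suffices to verify the hypotheses of Proposition~\ref{prop:descent}. We do so with $b=O(N\ell)$, measuring all degrees in $\tR$. The generators and relations of $\tR$ have degree $O(1)$ by Lemma~\ref{lem:presentation}.

\textit{Generators of $R$.} The polynomial invariants of any representation of $\Delta$ are generated in degrees bounded by its Davenport constant. This is at most $1+\log|\Delta|$ times the exponent of $\Delta$~\cite[Theorem~1.1]{AGP}. Passing from $\Delta$ to $G$ multiplies such a bound by at most $[G:\Delta]$~\cite{Schm}. By Lemma~\ref{lem:group}(5), the ring $R$ is generated in degree $O(N\ell)$.

\textit{Elements of $J$.} Let $X$ be the product of the variables of one block. For each character $\chi$ of $\Delta$, Lemma~\ref{lem:group}(4) gives a monomial $X_\chi$ of character $\chi$ dividing $X$. The tensor $|\Delta|^{-1}\sum_\chi(X/X_\chi)\otimes X_\chi$ has value $X$ at the identity, and value $0$ on the rest of $\Delta$. If $f$ is $\Delta$-invariant, then $\sigma(f)\otimes1-1\otimes f$ has value $0$ on $\sigma\Delta$. Multiplying these tensors shows that
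\begin{equation}\label{eq:inJ}
X\prod_{\sigma}\bigl(\sigma(f_\sigma)-f_\sigma\bigr)\in J
\end{equation}
for any $\Delta$-invariant elements $f_\sigma$. Here $\sigma$ runs over representatives of the nontrivial cosets of $\Delta$.

Let $I'=(\Sigma\smallsetminus\Pi)\times\Gamma$ and $\Phi=k[x_i:i\in I']/(x_i^m)$. By Lemma~\ref{lem:group}(4), we may take each $f_\sigma$ to be a squarefree monomial in a block of its own, not proportional to $\sigma(f_\sigma)$. Then~\eqref{eq:inJ} involves at most $d!$ blocks. Its factors are nonzero in $\Phi$ and have disjoint sets of variables, so it is nonzero in $\Phi$. Multiplying three such elements at a time, we obtain
\[
c_1,\dots,c_{t'}\in J^3,\qquad t'=\lfloor t/(3\cdot d!)\rfloor .
\]
These are homogeneous polynomials of degree $O(\ell)$ in pairwise disjoint sets of variables, and each is nonzero in $\Phi$.

\textit{A nonzerodivisor in $J^3$.} Let $\beta_0:E_0\to\PP^1$ be the Galois closure of $\beta$. Since $G$ fixes $z^m\in S_{pe}$, it acts on $H^0(E_0,\beta_0^*\cO(jp))\subset B$ through its action on $\Gamma$. In particular $\Delta$ acts trivially, and $G/\Delta$ acts through deck transformations. These permute the points over $\beta(\Pi)$ freely. For a suitable $j=O(1)$, sections take arbitrary values at those points. For a general section $f$, the differences $\sigma(f)-f$ are then nonzero on every branch of $\tR$. So is $X^m$, which is a product of forms $L_P$ with $P\notin\Pi$. By~\eqref{eq:inJ},
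\[
c_0=\Bigl(X^m\prod_\sigma\bigl(\sigma(f)-f\bigr)\Bigr)^3
\]
is a nonzerodivisor in $J^3$. It has degree $O(\ell)$ and comes from $B$.

\textit{Koszul cohomology.} Let $\mathbf c'=(c_1,\dots,c_{t'})$ and $\mathbf c=(c_0,\mathbf c')$. Multiplication by $c_0$ is surjective on $M$, with kernel $(\tR/c_0)(\deg c_0)$. Thus
\[
H^q(\mathbf c;M)=H^q(\mathbf c';\tR/c_0)(\deg c_0).
\]
Let $R'=B[x_i:i\notin I']/(x_i^m-s_i,\,z)$. Then $\tR$ is free over $R'$, and its fiber over the vertex is $\Phi$. A graded composition series of $R'/c_0$ gives a filtration of $\tR/c_0$ with quotients $\Phi(-j)$, $j\geq0$.

The Koszul complex of $\mathbf c'$ on $\Phi$ is the tensor product of $t'$ two-term complexes and the algebra on the unused variables. In each two-term complex, $H^0$ is the annihilator of a nonzero element, so it lies in degrees $\geq1$. The group $H^1$ lies in degrees $\geq-O(\ell)$. By the K\"unneth formula, $H^0(\mathbf c';\Phi)$ and $H^1(\mathbf c';\Phi)$ lie in degrees $\geq t'-O(\ell)$. The same then holds for $H^0(\mathbf c;M)$ and $H^1(\mathbf c;M)$. Since $t'$ grows like $N^{3/2}$, this bound exceeds $3b$ for large $N$.
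\end{proof}

\subsection{Proof of Theorem~\ref{thm:pairs}}
It remains to recover $E$ from $(T,D)$. By Lemma~\ref{lem:pair}, the linear system $|mD|$ determines the map $\pi=u/v:T\to\PP^1$, up to an automorphism of the target. The group $\cG$ acts on the degree zero subfield of $F_2$ with kernel $\mu_e\subset G'$, and $k(T)$ is the subfield fixed by $G'$. So the monodromy group of $\pi$ is $\cG/G''$, where $G''$ is the largest normal subgroup of $\cG$ contained in $G'$.

Take any point of $\pi(D)$. It is $\beta(P)$ for some $P\in\Pi$. The inertia subgroups of $\cG$ over it are the $d$ factors of $\mu_m^I$ indexed by $\{P\}\times\Gamma$. Their images in $\cG/G''$ are distinct, because by Lemma~\ref{lem:group}(3) no nontrivial element of $G'\cap\mu_m^I$ is supported on two factors. Hence the monodromy group of $\pi$ acts on its inertia subgroups over this point exactly as it acts on $\Gamma$. The cover of $\PP^1$ defined by this permutation action is $\beta:E\to\PP^1$.

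This description uses only $(T,D)$ and the integer $m$, and it commutes with Galois conjugation. An isomorphism $(T,D)^\sigma\simeq(T,D)$ therefore gives an isomorphism $E^\sigma\simeq E$. \qed

\section{The Galois action}\label{sec:galois}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $E$ with $\QQ(j(E))=K$. Let $(T,D)$ be given by Theorem~\ref{thm:pairs}, with genus $h\geq h_0$ and $\deg D=r$. For $g\geq h+r$, divide $g-h$ as equally as possible among $r$ tails, and place all markings on the first. Every tail has genus between $1$ and $g/3$, so this defines a center. Let $Z$ be the union of its finitely many conjugates under $\Gal(\Qbar/K)$, and put $\cX=\cX(Z)$. Assertions (2) and (4) follow from Theorem~\ref{thm:blowup} and Section~\ref{sec:cone}.

We have $\cX^\sigma=\cX(Z^\sigma)$ and $Z=\Mbar_{g,n}\smallsetminus\cX$, so $\cX$ and $Z$ have the same stabilizer. It contains $\Gal(\Qbar/K)$. Conversely, a center determines its pair. So if $Z^\sigma=Z$, then $(T,D)^\sigma\simeq(T,D)^\tau$ for some $\tau\in\Gal(\Qbar/K)$. By Theorem~\ref{thm:pairs}, we get $\sigma(j(E))=\tau(j(E))=j(E)$. This proves (1).

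For (3), suppose that a logarithmic modification $\mathcal Y\to\Mbar_{g,n}$ resolves the map to $X$. Then $\mathcal Y\to X$ is surjective and commutes with the maps to $\overline M_{g,n}$. By Theorem~\ref{thm:blowup}, the preimage of $Z$ in $\mathcal Y$ has codimension $1$. On the other hand, $\mathcal Y$ has fibers of constant dimension over each boundary stratum, and the preimage of such a stratum has codimension at least $1$. The substack $Z$ lies in the boundary. It has positive codimension in every stratum that it meets, because the moduli of $(T,D)$ are fixed. Its preimage thus has codimension at least $2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Given $\sigma\neq1$, apply Theorem~\ref{thm:main} to a number field that $\sigma$ does not fix pointwise. Then $\cX^\sigma\neq\cX$.

For the count, fix an isolated pair with $r>c+1$. For large $g$, there are at least a positive constant times $g^{r-1}$ ways to write $g-h$ as an ordered sum of $r$ positive integers less than $g/2$. Each gives a center in $\Mbar_g$, and each center arises at most $r!$ times. Distinct centers are disjoint, so distinct sets of centers give distinct compactifications.
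\end{proof}

\end{document}
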